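# A short proof of the minimax lower bound for disclosure risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camerlenghi, Favaro, Naulet and Panero proved a minimax lower bound for estimating the number of sample uniques that are also population uniques. We give a short, self-contained proof of a stronger bound. The two priors are explicit, and their analysis consists of one Gaussian integral and one shift of contour. No approximation theory is needed, and the only concentration inequality used is Chebyshev's.

## 1. Introduction

Let $P=(p_j)$ be an unknown distribution on $\mathbb N$, and let $X_1,X_2,\dots$ be i.i.d. from $P$. Let $N\sim\mathrm{Poi}(n)$ and $M\sim\mathrm{Poi}(\lambda n)$ be independent of each other and of the $X_i$. We observe the sample $(X_1,\dots,X_N)$. The rest of the population, $(X_{N+1},\dots,X_{N+M})$, is hidden. Let $Y_j$ and $Y_j'$ count the occurrences of cell $j$ in the observed and hidden parts. The disclosure risk is
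$$\tau=\#\{j:\ Y_j=1,\ Y_j'=0\},$$
and its normalized minimax risk is
$$\mathcal E(\lambda,n)=\inf_{\hat\rho}\ \sup_P\ n^{-2}\,\mathbb E(\hat\rho-\tau)^2 .$$
The infimum is over all functions $\hat\rho$ of $(N,X_1,\dots,X_N)$. Throughout, we write
$$t=1+\lambda .$$

### Previous results

The main theorem of Camerlenghi, Favaro, Naulet and Panero is the following.

**Theorem A** ([1, Theorem 3]). *There is a universal constant $K>0$ such that, for $t>e^2$ and all sufficiently large $n$,*
$$\mathcal E(\lambda,n)\ \ge\ K\cdot\begin{cases}1,& t>\log n,\\[4pt] \dfrac{t}{\log n}\left(\dfrac{\sqrt{\log n}}{nt}\right)^{e^2/t},& t\le\log n.\end{cases}$$

They also give estimators whose risk vanishes when $\lambda=o(\log n)$, so $\lambda\asymp\log n$ is the limit of consistent estimation.

Theirs is the only proof of Theorem A that I know. It follows the moment-matching method of Wu and Yang [2, 3]. The priors come from duality with best polynomial approximation. The approximation error is bounded below by a modified Bessel function, which needs a separate uniform estimate. Indistinguishability comes from a lemma of [3] on Poisson mixtures. Further reductions, using Bernstein's and Hoeffding's inequalities, deal with normalization and with the randomness of the target.

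For the related problem of predicting the number of unseen species, Orlitsky, Suresh and Wu [4] established the threshold $\lambda\asymp\log n$. Polyanskiy and Wu [5] used convex duality and complex analysis to show that, for fixed $\lambda>1$, the rate in that problem is $n^{-2/t}$ up to powers of $\log n$. Eriksson [6] improved their upper bound. These rates concern a different functional, and a bound with logarithmic losses does not give the first case of Theorem A.

### What is new

Sections 2 and 3 give a complete proof of the following statement.

**Theorem 1.** *There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $t\ge 6$,*
$$\mathcal E(\lambda,n)\ge c\,n^{-5/t}.$$

**Theorem 1 implies Theorem A.** If $t>\log n$, then $n^{-5/t}\ge e^{-5}$. If $e^2<t\le\log n$, put $u=(\log n)/t\ge1$. Then $\sqrt{\log n}/t\le u$ and $e^2/t<1$. So the second expression in Theorem A is at most $u^{-1}\cdot u\cdot n^{-e^2/t}\le n^{-5/t}$. ∎

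The proof of Theorem 1 treats both regimes at once. It rests on two observations.

1. At a complex mean $z^2$, the absolute values of the Poisson weights sum to exactly $e^{2(\operatorname{Im}z)^2}$. A contour shift then shows that a fast oscillation of the prior, in the square root of the mean, is almost invisible in the data. This replaces polynomial approximation and the lemma on Poisson mixtures.
2. The normalization error of the prior is smaller than the Poisson fluctuation of the population size. One total variation comparison therefore makes the cells independent, without changing $\tau$ or the estimator. This replaces the chain of reductions.

The general framework is standard. Testing two priors against each other is Le Cam's method [7, §2.7.4]. Priors with i.i.d. cell weights and one deterministic cell appear in [2]. Oscillating perturbations are a classical device in lower bounds for deconvolution [8].

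Section 4 is a supplement and is not used for Theorem 1. It shows that a small change of the priors gives the exact exponent for fixed $\lambda$.

### Standard facts

Write $\mathrm{TV}$ for total variation distance and $H^2(p,q)=\sum_k(\sqrt{p_k}-\sqrt{q_k})^2$. Both $\mathrm{TV}$ and $H^2$ are subadditive over products, and $\mathrm{TV}\le H$. For Poisson laws with means $s$ and $s'$, direct summation gives $H^2=2-2e^{-(\sqrt s-\sqrt{s'})^2/2}$. Hence
$$\mathrm{TV}\big(\mathrm{Poi}(s),\mathrm{Poi}(s')\big)\le|\sqrt s-\sqrt{s'}|\le|s-s'|/\sqrt{s'}.\tag{1}$$

## 2. Two explicit priors

Let $\kappa$ be the constant for which $\kappa(\sin w/w)^6$ is a probability density on $\mathbb R$. For $a\ge2$, put
$$f_\pm(w)=\kappa\Big(\frac{\sin w}{w}\Big)^6\big(1\pm\cos((a+6)w)\big).$$

**Lemma.** *The functions $f_\pm$ are probability densities. Let $V_\pm=W_\pm^2$, where $W_\pm$ has density $f_\pm$. There is an absolute constant $C\ge1$ such that:*

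**(i)** *$\mathbb EV_+=\mathbb EV_-\le C$ and $\mathbb EV_\pm^2\le C$.*

**(ii)** *$\mathbb E[V_-e^{-V_-}]-\mathbb E[V_+e^{-V_+}]\ge\kappa\, e^{-(a+12)^2/4}$.*

**(iii)** *For $t\ge2$, the mixtures $Q_\pm=\mathbb E\,\mathrm{Poi}(V_\pm/t)$ satisfy $\mathrm{TV}(Q_+,Q_-)\le Ce^{-a^2t/8}$.*

*Proof.* On the real line, $f_\pm=\kappa(\sin w/w)^6\pm\operatorname{Re}g$, where $g$ is the entire function
$$g(z)=\kappa\,e^{iaz}\Big(\frac{e^{2iz}-1}{2iz}\Big)^6=\kappa\,\mathbb E\,e^{i\xi z}.\tag{2}$$
Here $\xi\in[a,a+12]$ is $a$ plus the sum of six independent variables uniform on $[0,2]$.

For $\operatorname{Im}z\ge0$ we have $|e^{2iz}-1|\le2$, so $|g(z)|\le\kappa e^{-a\operatorname{Im}z}|z|^{-6}$. Let $h$ be entire and $O(1+|z|^2)$ on every horizontal strip. By Cauchy's theorem, the integral of $hg$ over $\mathbb R$ equals its integral over $\mathbb R+iy$. Thus, for $y\ge1$,
$$\Big|\int_{\mathbb R}h(w)g(w)\,dw\Big|\le\kappa e^{-ay}\int_{\mathbb R}\frac{|h(x+iy)|}{|x+iy|^6}\,dx.\tag{3}$$
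Note that $\int_{\mathbb R}|x+iy|^{-\ell}dx\le\pi$ whenever $y\ge1$ and $\ell\ge2$.

(i) Take $h(z)=1$ and $h(z)=z^2$ in (3), and let $y\to\infty$. This gives $\int g=\int w^2g=0$. So the nonnegative functions $f_\pm$ have integral one, and $\mathbb EV_+=\mathbb EV_-$. The moment bounds follow from $f_\pm(w)\le2\kappa\min(1,w^{-6})$.

(ii) Differentiating the Fourier transform of the Gaussian twice gives
$$\int_{\mathbb R} w^2e^{-w^2}e^{i\xi w}\,dw=\frac{\sqrt\pi}{4}\,(2-\xi^2)\,e^{-\xi^2/4}.$$
By (2) and Fubini's theorem, the difference in (ii) equals
$$-2\operatorname{Re}\int_{\mathbb R} w^2e^{-w^2}g(w)\,dw=\frac{\kappa\sqrt\pi}{2}\,\mathbb E\big[(\xi^2-2)e^{-\xi^2/4}\big].$$
This is at least $\kappa e^{-(a+12)^2/4}$, because $2\le\xi\le a+12$.

(iii) Let $h_k(z)=e^{-z^2/t}(z^2/t)^k/k!$, so that $Q_\pm(k)=\int h_kf_\pm$. For $z=x+iy$ we have $|z|^2-\operatorname{Re}(z^2)=2y^2$, and therefore
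$$|h_k(z)|=e^{2y^2/t}\,h_k(|z|),\qquad\text{where}\quad\sum_{k\ge0}h_k(|z|)=1 .$$
In particular, $h_k$ is bounded on horizontal strips. Apply (3) with $y=at/4\ge1$, for which $-ay+2y^2/t=-a^2t/8$. We get
$$\tfrac12\,|Q_+(k)-Q_-(k)|\le e^{-a^2t/8}\,\kappa\int_{\mathbb R}\frac{h_k(|x+iy|)}{|x+iy|^6}\,dx.\tag{4}$$
Summing over $k$ gives $\mathrm{TV}(Q_+,Q_-)\le\kappa\pi e^{-a^2t/8}$. ∎

## 3. Proof of Theorem 1

Let $\delta=1/(64C)$, and assume $t\ge2$ and $n\ge1/\delta$. Define $a\ge2$ and $m$ by
$$a^2=4+\frac{8\log n}{t},\qquad m=\lfloor\delta nt\rfloor\ge\frac{\delta nt}{2}.$$

**Step 1: the priors on $P$.** Fix a sign $\pm$. Let $V_1,\dots,V_m$ be independent copies of $V_\pm$. Let $V_{m+1}=nt-m\,\mathbb EV_\pm$. By (i), this constant is positive and does not depend on the sign. Put
$$S=\sum_{j=1}^{m+1}V_j,\qquad p_j=V_j/S\quad(1\le j\le m+1).$$
Then $P=(p_j)$ is a probability distribution, $\mathbb ES=nt$, and $\operatorname{Var}S\le mC\le nt/64$.

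**Step 2: making the cells independent.** Given $V=(V_j)$, draw the $X_i$ from $P$, and independently draw $N\sim\mathrm{Poi}(s/t)$ and $M\sim\mathrm{Poi}(\lambda s/t)$. The *true experiment* has $s=nt$. The *auxiliary experiment* has $s=S$.

In both experiments, given $V$ and $N+M$, the variable $N$ is $\mathrm{Bin}(N+M,1/t)$. So they differ only in the conditional law $\mathrm{Poi}(s)$ of $N+M$. By (1), the total variation distance between the two joint laws of all the variables is at most
$$\mathbb E|S-nt|/\sqrt{nt}\le1/8.\tag{5}$$

In the auxiliary experiment, given $V$, all the counts are independent, with $Y_j\sim\mathrm{Poi}(V_j/t)$ and $Y_j'\sim\mathrm{Poi}(\lambda V_j/t)$. Since the $V_j$ are independent, the pairs $(Y_j,Y_j')$ are also independent unconditionally. Steps 3 and 4 take place in this experiment.

**Step 3: the targets are far apart.** The variable $\tau$ is a sum of independent indicators with means $\mathbb E[V_je^{-V_j}]/t$. Let $\mu_\pm$ be its mean under the sign $\pm$. Then $\operatorname{Var}\tau\le\mu_\pm\le\mathbb ES/t=n$. By (ii),
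$$\mu_--\mu_+\ge\frac mt\,\kappa e^{-(a+12)^2/4}\ge\frac{\delta\kappa n}{2}\,e^{-(a+12)^2/4}.\tag{6}$$

**Step 4: the samples are close.** The vector $(Y_j)$ has law $Q_\pm^{\otimes m}\otimes\mathrm{Poi}(V_{m+1}/t)$. Given this vector, the sample is a uniformly random ordering of its records, whatever the sign. By (iii), the total variation distance between the laws of the sample under the two signs is at most
$$mCe^{-a^2t/8}\le\frac{nt}{64}\cdot\frac{e^{-t/2}}{n}<\frac12.\tag{7}$$

**Step 5: conclusion.** Let $\hat\rho$ be an estimator with worst-case normalized risk $r^2<\infty$. In the true experiment, $|\hat\rho-\tau|>4nr$ has probability at most $1/16$. By (5), it has probability at most $3/16$ in the auxiliary experiment. There, by Chebyshev's inequality, $|\tau-\mu_\pm|>4\sqrt n$ has probability at most $1/16$. So in the auxiliary experiment with sign $\pm$,
$$\mathbb P\big(|\hat\rho-\mu_\pm|\le4nr+4\sqrt n\big)\ge3/4 .$$
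If these two intervals for $\hat\rho$ were disjoint, the two laws of the sample would be at distance at least $1/2$, contrary to (7). Hence $\mu_--\mu_+\le8nr+8\sqrt n$. By (6),
$$\sqrt{\mathcal E(\lambda,n)}\ \ge\ \frac{\delta\kappa}{16}\,e^{-(a+12)^2/4}-n^{-1/2}.\tag{8}$$

Finally, $(a+12)^2\le\frac54a^2+720=725+10(\log n)/t$. So the first term on the right of (8) is at least $c_1n^{-5/(2t)}$, with $c_1>0$ absolute. For $t\ge6$ we have $n^{-1/2}\le n^{-1/12}\,n^{-5/(2t)}$. Therefore $\sqrt{\mathcal E(\lambda,n)}\ge\frac12c_1n^{-5/(2t)}$ as soon as $n^{-1/12}\le c_1/2$, a condition that does not involve $t$. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 4. Supplement: the exact exponent

The same construction shows that disclosure risk has the exponent found in [5] for unseen species.

**Theorem 2.** *For every fixed $\lambda>1$, $\ \mathcal E(\lambda,n)=n^{-2/(1+\lambda)+o(1)}$ as $n\to\infty$.*

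*Proof of the lower bound.* Now take $a^2=4+4(\log n)/t$ and $y=at/4$. Let $\sigma$ be the image of the measure $\kappa|x+iy|^{-6}dx$ under $x\mapsto|x+iy|^2$. Its mass $b$ and its first two moments are at most $\kappa\pi$. Replace the law of $V_\pm$ by $(\mathrm{Law}(V_\pm)+\sigma)/(1+b)$. Parts (i) and (ii) of the Lemma still hold, with different absolute constants.

The new Poisson mixtures are $(Q_\pm+q)/(1+b)$, where $q=\int\mathrm{Poi}(v/t)\,\sigma(dv)$. Inequality (4) says exactly that $|Q_+(k)-Q_-(k)|\le2e^{-a^2t/8}q(k)$. So the new mixtures satisfy
$$H^2\le\frac1{1+b}\sum_k\frac{(Q_+(k)-Q_-(k))^2}{4q(k)}\le e^{-a^2t/4}\le\frac1{nt}.$$
The distance in Step 4 is therefore at most $\sqrt{m/(nt)}\le1/8$. The other steps are unchanged, so (8) holds with a different absolute constant. Since $(a+12)^2/4=(\log n)/t+O(\sqrt{\log n})$ and $t>2$, this gives $\mathcal E(\lambda,n)\ge n^{-2/t-o(1)}$.

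*Proof of the upper bound.* We use classical facts about the Laguerre polynomials $L_k$ and the Bessel function $J_0$ (see [9, (5.1.16) and (7.21.3)]). For $s,\theta\ge0$,
$$\sum_{k\ge0}L_k(s)\frac{\theta^k}{k!}=e^\theta J_0(2\sqrt{s\theta}),\qquad|L_k(s)|\le e^{s/2},\qquad|J_0(s)|\le1 .$$
Termwise integration of the power series of $J_0$ gives $\beta^{-1}\int_0^\infty J_0(2\sqrt{s\theta})e^{-s/\beta}ds=e^{-\beta\theta}$ for $\beta>0$.

Fix $\gamma\in(0,1)$ and put $\beta=1+\lambda/\gamma>2$, so that $1-\gamma+\beta\gamma=t$. Define
$$\phi(k)=\frac{\gamma^k}{\beta}\int_0^{\log n}L_k(s)e^{-s/\beta}\,ds,\qquad\hat\rho=\sum_{j:\,Y_j\ge1}Y_j\,\phi(Y_j-1).$$
Then $|\phi(k)|\le\frac2{\beta-2}\gamma^kn^{1/2-1/\beta}$. For $Y\sim\mathrm{Poi}(\theta)$,
$$\mathbb E\phi(Y)=\frac{e^{-(1-\gamma)\theta}}{\beta}\int_0^{\log n}J_0(2\sqrt{s\gamma\theta})\,e^{-s/\beta}\,ds ,$$
which is within $n^{-1/\beta}$ of $e^{-t\theta}$.

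We have $\mathbb E[Y\phi(Y-1)]=\theta\,\mathbb E\phi(Y)$ and $\mathbb E\tau=\sum_jnp_je^{-tnp_j}$. Hence $|\mathbb E\hat\rho-\mathbb E\tau|\le n^{1-1/\beta}$. By independence of the cells, $\operatorname{Var}\tau\le n$ and
$$\operatorname{Var}\hat\rho\le n\sup_{k\ge1}k\,\phi(k-1)^2=O_{\gamma,\lambda}(n^{2-2/\beta}).$$
These bounds are uniform in $P$, so $\mathcal E(\lambda,n)=O_{\gamma,\lambda}(n^{-2/\beta})$. Since $\beta\to t$ as $\gamma\to1$, the theorem follows. ∎
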